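\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Les}{{\mathbb L}}
\newcommand{\Sf}{{\mathbb S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hy}{{\mathbb H}}
\DeclareMathOperator{\sle}{sl}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The four minimal conformally flat hypersurfaces of $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in closed form all minimal conformally flat hypersurfaces of $\R^4$, with no assumption on their principal curvatures. Up to similarity, they are the open subsets of a hyperplane, of the catenoid, of the Clifford cone, and of Tkachev's periodic hypersurface $\sle x_1\sle x_2=\sle x_3\sle x_4$, where $\sle$ is the lemniscatic sine. Thus the one-parameter family whose existence was proved by do Rei Filho and Tojeiro consists of the homothetic copies of one explicit hypersurface. It follows that hyperplanes and catenoids are the only complete examples. We also prove that the regular part of the periodic hypersurface is conformal to a complete hyperbolic manifold, so that it is the image of a conformal minimal immersion of the whole of $\Hy^3$.
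\end{abstract}

A Riemannian manifold is \emph{conformally flat} if its metric is locally a multiple of a flat one by a positive function. For a hypersurface $f\colon M^n\to\Q^{n+1}(c)$ of the simply connected space form of curvature $c$, with $n\geq 4$, Cartan \cite{ca} found that this property amounts to having, at each point, a principal curvature of multiplicity at least $n-1$. The minimal ones are therefore totally geodesic or pieces of generalized catenoids, by results of Blair \cite{bl} and of do Carmo and Dajczer \cite{dcd}. In dimension three there are also conformally flat hypersurfaces with three distinct principal curvatures. Their local theory was developed by Hertrich-Jeromin \cite{hj} and by Canevari and Tojeiro \cite{ct}.

Do Rei Filho and Tojeiro \cite{rt} studied those among the latter that have constant mean curvature. Extending work of Defever, they proved that the mean curvature must vanish, and that for $c\neq 0$ only generalized cones over Clifford tori occur. Their main theorem states that in $\R^4$ there is, in addition to the cone, exactly a one-parameter family of examples. These are obtained implicitly, from the leaves of a foliation of an algebraic variety in $\R^6$. The description does not say what the hypersurfaces are, nor how they continue past points where two principal curvatures meet. Two global results have appeared recently. Santos \cite{sa} showed that a conformally flat free boundary minimal hypersurface of the four-dimensional ball is equatorial or catenoidal, and Lai and Zhu \cite{lz} showed that Cartan's theorem holds for closed hypersurfaces of $\R^4$.

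In this paper we integrate the equations of the problem and identify the examples globally. Let $\sle$ be the lemniscatic sine, that is, the solution of $s''=-2s^3$ with $s(0)=0$ and $s'(0)=1$, and set
$$
\Sigma=\{x\in\R^4\,:\,\sle x_1\,\sle x_2=\sle x_3\,\sle x_4\}.
$$
This hypersurface is due to Tkachev \cite{tk}; see also \cite{ho} for separable minimal hypersurfaces given by elliptic functions. Tkachev proved that its regular part $\Sigma^*$ is minimal and that its singular points are isolated and modelled on the Clifford cone, and he determined its symmetries and its topology. To our knowledge, it had not been observed that $\Sigma^*$ is conformally flat. Our main result says that it is, and that it accounts for the whole family in \cite{rt}. All manifolds are assumed to be connected.

\begin{theorem}\label{thm:main}
A hypersurface $f\colon M^3\to\R^4$ is minimal and conformally flat if and only if, up to a similarity of $\R^4$, its image is an open subset of one of the following:
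\begin{itemize}
\item[(i)] a hyperplane;
\item[(ii)] the three-dimensional catenoid;
\item[(iii)] the Clifford cone $\{x\neq 0\,:\,x_1^2+x_2^2=x_3^2+x_4^2\}$;
\item[(iv)] the hypersurface $\Sigma^*$.
\end{itemize}
No two of the hypersurfaces $t\Sigma^*$, $t>0$, have congruent nonempty open subsets.
\end{theorem}

The parameter in the main theorem of \cite{rt} is thus a scale factor. Since Theorem~\ref{thm:main} is global and allows the multiplicities to vary, it also settles the complete case, in which the theorems of Cartan and Blair extend to dimension three.

\begin{corollary}\label{cor:complete}
A complete conformally flat hypersurface $f\colon M^3\to\Q^4(c)$ with constant mean curvature has a principal curvature of multiplicity at least two at every point. The only complete minimal conformally flat hypersurfaces of $\R^4$ are the hyperplanes and the catenoids.
\end{corollary}

The conformal structures of the first three hypersurfaces in Theorem~\ref{thm:main} are elementary. Our last result determines that of the fourth. Denote by $[4,4,4]$ the hyperbolic Coxeter tetrahedron whose faces can be numbered so that consecutive faces meet at the angle $\pi/4$ and the other pairs at the angle $\pi/2$. It has two ideal vertices and is one sixteenth of a regular ideal octahedron. Set $L=\int_0^1(1-t^4)^{-1/2}dt$, and let
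$$
\Gamma=\{2Lm\,:\,m\in\Z^4,\ m_1+m_2+m_3+m_4\ \mbox{even}\},
$$
which is a lattice of periods of $\Sigma$.

\begin{theorem}\label{thm:hyp}
The metric of $\Sigma^*$ is conformal to a complete $\Gamma$-invariant metric of constant curvature $-1$. With this metric, $\Sigma^*/\Gamma$ is a hyperbolic manifold of finite volume with three cusps, tiled by $128$ copies of $[4,4,4]$.
\end{theorem}

The universal covering of $\Sigma^*$ is therefore a conformal minimal immersion $F\colon\Hy^3\to\R^4$. Every simply connected hypersurface in case (iv) of Theorem~\ref{thm:main} is, up to a similarity, the composition of $F$ with a conformal local diffeomorphism into $\Hy^3$.

The proofs of Theorems \ref{thm:main} and \ref{thm:hyp} do not rely on the computations in \cite{rt}. The results of that paper are used only in Corollary~\ref{cor:complete}, when $c$ or the mean curvature is nonzero.

\section{Preliminaries}

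We recall a criterion for conformal flatness and then apply it to $\Sigma^*$. Throughout the paper, $i,j,k$ are distinct indices in $\{1,2,3\}$, while the indices $a,b$ range over $\{1,2,3,4\}$.

\subsection{A criterion for conformal flatness}

Let $f\colon M^3\to\R^4$ have principal curvatures $\lambda_1<\lambda_2<\lambda_3$. Let $e_1,e_2,e_3$ be a local orthonormal principal frame with dual frame $\omega_1,\omega_2,\omega_3$, and set
$$
p_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k).
$$
The signs of $p_1,p_2,p_3$ are $(\delta_1,\delta_2,\delta_3)=(1,-1,1)$.

\begin{proposition}[\cite{hj}, \cite{ct}]\label{prop:crit}
The metric of $M^3$ is conformally flat if and only if the three one-forms $|p_i|^{1/2}\omega_i$ are closed.
\end{proposition}

In \cite{ct} the condition is stated as the existence of local principal coordinates in which the metric $\sum v_i^2du_i^2$ satisfies $\sum\delta_iv_i^2=0=\sum\delta_iv_i^2\lambda_i$ and $\sum\delta_iv_i^2\lambda_i^2=1$. The two statements agree, because the only solution of this Vandermonde system is $\delta_iv_i^2=1/p_i$.

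In such coordinates, write $\kappa_{ij}=e_i(\log v_j)=-\frac12e_i(\log|p_j|)$. The Codazzi and Gauss equations are then
\begin{gather}
e_i(\lambda_j)=(\lambda_i-\lambda_j)\kappa_{ij},\label{eq:cod}\\
e_j(\kappa_{ik})=\kappa_{jk}(\kappa_{ij}-\kappa_{ik}),\label{eq:g1}\\
e_i(\kappa_{ij})+\kappa_{ij}^2+e_j(\kappa_{ji})+\kappa_{ji}^2+\kappa_{ki}\kappa_{kj}+\lambda_i\lambda_j=0.\label{eq:g2}
\end{gather}

We shall pass from local to global statements by means of the next fact.

\begin{lemma}\label{le:cont}
Let $Z\subset\Q^4(c)$ be a closed set that is locally the zero set of an analytic function with nondegenerate critical points, and let $Z^*$ be its regular part. If a hypersurface $f\colon M^3\to\Q^4(c)$ with constant mean curvature maps a nonempty open set into $Z$, then $f$ is a local isometry of $M^3$ into $Z^*$.
\end{lemma}

\begin{proof}
Hypersurfaces with constant mean curvature are real analytic. Hence the interior of $f^{-1}(Z)$ is closed, and $f(M^3)\subset Z$. If $f(x)$ were a critical point of a local defining function, the Hessian of that function would restrict to zero on the three-dimensional space $f_*T_xM$. This is impossible for a nondegenerate form in dimension four.
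\end{proof}

\subsection{The lemniscatic hypersurface}\label{ss:sigma}

The function $s=\sle$ is odd, satisfies $s'^2=1-s^4$ and $s(2L-t)=s(t)$, and maps $[0,L]$ increasingly onto $[0,1]$. Write $s_a=s(x_a)$ and $\Theta=s_1s_2-s_3s_4$, so that $\Sigma=\Theta^{-1}(0)$. The critical points of $\Theta$ on $\Sigma$ are those at which all the $s_a$ vanish or all the $|s_a|$ equal $1$. In coordinates centered at such a point, the quadratic part of $\Theta$ is, respectively,
$$
\pm x_1x_2\pm x_3x_4\qquad\mbox{or}\qquad\pm(x_1^2+x_2^2-x_3^2-x_4^2),
$$
and its zero set is a Clifford cone. Modulo $\Gamma$ there are three singular points, namely $0$, $(2L,0,0,0)$ and $(L,L,L,L)$. These facts, the symmetries used below, and the connectedness and minimality of $\Sigma^*$ can all be found in \cite{tk}. We include the arguments in the form needed later.

Let $G$ be the group generated by the isometries
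\begin{align*}
\rho_1(x)&=(2L-x_1,x_2,x_3,x_4), & \rho_2(x)&=(x_3,x_4,x_1,x_2),\\
\rho_3(x)&=(x_1,x_2,x_4,x_3), & \rho_4(x)&=(x_1,-x_2,x_3,-x_4),
\end{align*}
all of which preserve $\Sigma$, and let
$$
T=\{x\in\Sigma\,:\,L\geq x_1\geq x_3\geq x_4\geq x_2\geq 0\}.
$$
The projection $x\mapsto(x_1,x_3,x_4)$ is a homeomorphism of $T$ onto the simplex on which the functions
$$
\ell_1=L-x_1,\qquad\ell_2=x_1-x_3,\qquad\ell_3=x_3-x_4,\qquad\ell_4=x_4
$$
are nonnegative. The vertices of $T$ are
$$
o=(0,0,0,0),\quad o'=(L,L,L,L),\quad q=(L,0,0,0),\quad q'=(L,0,L,0).
$$
On $T^*=T\setminus\{o,o'\}$ we have $\partial\Theta/\partial x_2\neq0$. Thus $T^*$ is a simply connected manifold with corners, locally defined in $\Sigma^*$ by the inequalities $\ell_a\geq0$. The map $\rho_a$ fixes the face $F_a=T^*\cap\{\ell_a=0\}$ pointwise and changes the sign of $\ell_a$. Hence, at $x\in F_a$, it acts on $T_x\Sigma^*$ as the orthogonal reflection in $T_xF_a$.

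\begin{lemma}\label{le:domain}
Each orbit of $G$ in $\Sigma$ meets $T$ in exactly one point. The manifold $\Sigma^*$ is connected, and $\Sigma^*/\Gamma$ is tiled by $128$ images of $T^*$.
\end{lemma}

\begin{proof}
The maps $\rho_2$ and $\rho_3$ generate the eight permutations of the coordinates that preserve the partition $\{\{1,2\},\{3,4\}\}$. Conjugating $\rho_1$ and $\rho_4$ by them, we find that $G$ contains each reflection $x_a\mapsto 2L-x_a$ and all changes of an even number of signs. It follows that $\Gamma\subset G$.

By translations and reflections, any point of $\Sigma$ can be moved into $[-L,L]^4$. Since $s_1s_2s_3s_4\geq0$ on $\Sigma$, an even change of signs then moves it into $[0,L]^4$. After a permutation, $x_1$ is the largest coordinate and $x_3\geq x_4$, and then $\Theta=0$ gives $x_4\geq x_2$. The point of $T$ so obtained is unique, because $G$ preserves the unordered quadruple of the numbers $|s_a|$. Since $T^*$ is connected and meets each $\rho_a(T^*)$, also $\Sigma^*$ is connected.

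The linear parts of the elements of $G$ are $8\cdot16$ signed permutations, and their translation parts lie in $2L\Z^4$. A translation in $2L\Z^4$ preserves $\Sigma$ only if it lies in $\Gamma$, so $\Gamma$ has index $128$ in $G$. Finally, only the identity fixes a point with $L>x_1>x_3>x_4>x_2>0$.
\end{proof}

In the next proof, principal coordinates are found as the critical values of an auxiliary function of one variable. This device is borrowed from the theory of diagonal metrics on Hurwitz spaces \cite{du}.

\begin{proposition}\label{prop:sigma}
The hypersurface $\Sigma^*$ is minimal and conformally flat. It has points with three distinct principal curvatures, and no nonempty open subset of it lies in a Clifford cone.
\end{proposition}

\begin{proof}
In the cube $(0,L)^4$, the hypersurface is the zero set of $\varphi=\sum_a\epsilon_a\log s_a$, where $\epsilon=(1,1,-1,-1)$. Put
$$
z_a=\epsilon_as_a^{-2\epsilon_a},\qquad t_a=\tfrac12(z_a+z_a^{-1}),\qquad y_a=\tfrac12(z_a-z_a^{-1})=\tfrac12(s_a^{-2}-s_a^2)>0,
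$$
and $S=\sum_ay_a$, $A=\sum_at_a$. Then $y_a^2=t_a^2-1$, and the partial derivatives of $\varphi$ satisfy
\begin{equation}\label{eq:phi}
\varphi_a^2=2y_a,\qquad\varphi_{aa}=-2t_a,\qquad dz_a/z_a=-2\varphi_a\,dx_a.
\end{equation}
In particular, the second fundamental form is the restriction to $\Sigma$ of $(2/S)^{1/2}\sum_at_a\,dx_a^2$.

We work near a point of the cube with $x_1=x_3\neq x_2=x_4$. There the $t_a$ are distinct, with $t_3,t_4<-1$ and $t_1,t_2>1$. The function
$$
h(m)=\sum_a\frac{y_a}{t_a-m}
$$
has three zeros $m_1<m_2<m_3$, which separate the $t_a$. At the chosen point $m_2=0$, so we may assume that $m_i^2\neq1$ for all $i$. The vector $E_i$ with components $\varphi_a/(t_a-m_i)$ is tangent to $\Sigma$, and the matrix $\mathrm{diag}(t_a-m_i)$ maps it to the normal vector $\nabla\varphi$. So $E_i$ is a principal direction, and
\begin{equation}\label{eq:Ei}
\lambda_i=(2/S)^{1/2}m_i,\qquad|E_i|^2=2h'(m_i).
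\end{equation}

On $\Sigma$ we have $z_1z_2z_3z_4=1$. Therefore
$$
\prod_a(z-z_a)=z^4-(A+S)z^3+2(B+1)z^2-(A-S)z+1
$$
for some function $B$. Evaluating at $z_a$, dividing by $z_a^2$ and using $z_a^{\pm1}=t_a\pm y_a$, we get
\begin{equation}\label{eq:P}
y_a=P(t_a),\qquad\mbox{where}\quad P(m)=(2m^2-Am+B)/S.
\end{equation}
Consider the polynomials
\begin{align*}
D(m)&=P(m)^2-(m^2-1),\\
U(m)&=(m^2-1)P'(m)-mP(m)=\big(2m^3-(4+B)m+A\big)/S.
\end{align*}
The quartic $D$ has the four simple zeros $t_a$, and
$$
D'(t_a)=2(y_aP'(t_a)-t_a),\qquad U(t_a)=\tfrac12y_aD'(t_a).
$$
Partial fractions give $h=-2U/D$. Hence the $m_i$ are the zeros of $U$. Their sum vanishes, which is the minimality. Moreover $U'(m_i)=p_i$ by (\ref{eq:Ei}), so
\begin{equation}\label{eq:norm}
|E_i|^2=-4p_i/D(m_i).
\end{equation}

Let $\dot P(m)$ be the differential of $P(m)$ on $\Sigma$ for fixed $m$. It is a quadratic polynomial in $m$ whose coefficients are one-forms. Differentiating (\ref{eq:P}), and using $dy_a=t_a\,dz_a/z_a$, $dt_a=y_a\,dz_a/z_a$ and (\ref{eq:phi}), we obtain $\varphi_a\,dx_a=\dot P(t_a)/D'(t_a)$. By partial fractions again,
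$$
\<E_i,\cdot\>=\sum_a\frac{\dot P(t_a)}{D'(t_a)(t_a-m_i)}=-\frac{\dot P(m_i)}{D(m_i)}.
$$
The equation $U(m_i)=0$ says that $m_i$ is a critical point of $P(m)|m^2-1|^{-1/2}$. Consequently, the critical value $\psi_i$ has differential $d\psi_i=\dot P(m_i)|m_i^2-1|^{-1/2}$. Together with (\ref{eq:norm}), this yields
$$
|p_i|\,\omega_i^2=\frac{\dot P(m_i)^2}{4|D(m_i)|}=\frac{d\psi_i^2}{4\,|\psi_i^2-\mathrm{sign}(m_i^2-1)|}.
$$
Thus $|p_i|^{1/2}\omega_i$ is closed, and Proposition~\ref{prop:crit} applies.

We have shown that the mean curvature and the Cotton tensor vanish on an open subset of the connected analytic hypersurface $\Sigma^*$. They therefore vanish everywhere. Finally, a quadratic polynomial vanishing on an open subset of $\Sigma^*$ vanishes on all of $\Sigma^*$, hence on a coset of $\Gamma$, and so is zero.
\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:complete}}

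In the next two lemmas, $f$ is a minimal conformally flat hypersurface of $\R^4$ with three distinct principal curvatures, defined on a box of principal coordinates with $du_i=|p_i|^{1/2}\omega_i$. Set
$$
w_i=e_i(\log|\lambda_j-\lambda_k|),\qquad r_{ij}=\frac{\lambda_i-\lambda_k}{\lambda_i-\lambda_j},
$$
and note that $r_{ij}r_{ik}=1$ and $r_{ij}+r_{ji}=1$. We first separate the variables.

\begin{lemma}\label{le:sep}
The following relations hold:
\begin{gather}
e_i(\lambda_j)=(\lambda_i-\lambda_k)w_i,\qquad e_i(\lambda_i)=-3\lambda_iw_i,\qquad\kappa_{ij}=r_{ij}w_i,\label{eq:first}\\
e_i(\log|\lambda_i-\lambda_j|)=-(1+2r_{ij})w_i.\label{eq:diff}
\end{gather}
Moreover, the functions
\begin{equation}\label{eq:QY}
Q_i=p_i^3w_i^2\qquad\mbox{and}\qquad Y_i=-\frac{p_i}{4}\big(e_i(w_i)-3(1+r_{ij}+r_{ik})w_i^2\big)
\end{equation}
depend only on $u_i$.
\end{lemma}

\begin{proof}
By definition, $-2\kappa_{ij}=e_i(\log|\lambda_i-\lambda_j|)+w_i$. Multiplying by $\lambda_i-\lambda_j$ and using (\ref{eq:cod}) gives $-e_i(\lambda_i+\lambda_j)=(\lambda_i-\lambda_j)w_i$. Since $\lambda_1+\lambda_2+\lambda_3=0$, this is the first formula in (\ref{eq:first}) with $j$ and $k$ interchanged. The other two and (\ref{eq:diff}) follow at once. From (\ref{eq:diff}) we get
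\begin{equation}\label{eq:dr}
e_i(r_{ij})=2(r_{ij}^2-1)w_i,\qquad e_j(r_{ik})=-2(1+r_{ji})r_{ik}w_j.
\end{equation}
Equation (\ref{eq:g1}), multiplied by $r_{ij}$, now becomes
$$
e_j(w_i)=\Big(2+2r_{ji}+\frac{r_{ij}^2-1}{r_{ji}}\Big)w_iw_j=3r_{ji}w_iw_j=3\kappa_{ji}w_i.
$$
Hence $|p_i|^{3/2}w_i$ depends only on $u_i$. Its square is $\delta_iQ_i$, and by (\ref{eq:diff}) its derivative with respect to $u_i$ is $-4\delta_iY_i$.
\end{proof}

The remaining Gauss equations can now be integrated.

\begin{lemma}\label{le:int}
There is a constant $C\geq0$ such that
\begin{equation}\label{eq:int}
Y_i-Y_j=(\lambda_i-\lambda_j)^3\lambda_k,\qquad Y_i^2+p_i^3w_i^2=C,\qquad dY_i=4p_i^2w_i\,\omega_i.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:QY}) and (\ref{eq:dr}),
$$
e_i(\kappa_{ij})+\kappa_{ij}^2=r_{ij}e_i(w_i)+(3r_{ij}^2-2)w_i^2=-\frac{4Y_i}{(\lambda_i-\lambda_j)^2}+(6r_{ij}^2+3r_{ij}+1)w_i^2.
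$$
Also $\kappa_{ki}\kappa_{kj}=w_k^2$. Fix $i,j,k$ and write
$$
\alpha=\lambda_k-\lambda_i,\qquad\beta=\lambda_k-\lambda_j,\qquad\gamma=\beta-\alpha=\lambda_i-\lambda_j.
$$
The three equations (\ref{eq:g2}) take the form
\begin{align*}
4(Y_i+Y_j)&=(6\alpha^2-3\alpha\gamma+\gamma^2)w_i^2+(6\beta^2+3\beta\gamma+\gamma^2)w_j^2+\gamma^2(w_k^2+\lambda_i\lambda_j),\\
4(Y_i+Y_k)&=(6\gamma^2-3\alpha\gamma+\alpha^2)w_i^2+(6\beta^2+3\alpha\beta+\alpha^2)w_k^2+\alpha^2(w_j^2+\lambda_i\lambda_k),\\
4(Y_j+Y_k)&=(6\gamma^2+3\beta\gamma+\beta^2)w_j^2+(6\alpha^2+3\alpha\beta+\beta^2)w_k^2+\beta^2(w_i^2+\lambda_j\lambda_k).
\end{align*}
Minimality gives $3\lambda_i=\beta-2\alpha$, $3\lambda_j=\alpha-2\beta$ and $3\lambda_k=\alpha+\beta$. Let
$$
R=\lambda_1w_1^2+\lambda_2w_2^2+\lambda_3w_3^2+\lambda_1\lambda_2\lambda_3.
$$
Subtract the third equation from the second. The coefficients of $w_i^2,w_j^2,w_k^2$ in the difference are $15\gamma\lambda_i,15\gamma\lambda_j,15\gamma\lambda_k$, and $\alpha^2\lambda_i-\beta^2\lambda_j=15\gamma\lambda_i\lambda_j+4\gamma^3$. Hence
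\begin{equation}\label{eq:I}
4(Y_i-Y_j)=4\gamma^3\lambda_k+15\gamma R.
\end{equation}
Next, multiply the first equation by $\gamma^3\lambda_k$. Since $p_i=-\alpha\gamma$, $p_j=\beta\gamma$ and
$$
\lambda_k(6\alpha^2-3\alpha\gamma+\gamma^2)=4\alpha^3+\gamma^2\lambda_i,\qquad
\lambda_k(6\beta^2+3\beta\gamma+\gamma^2)=4\beta^3+\gamma^2\lambda_j,
$$
the result is
\begin{equation}\label{eq:II}
4\gamma^3\lambda_k(Y_i+Y_j)=4(Q_j-Q_i)+\gamma^5R.
\end{equation}

We have $e_k(\gamma)=\gamma w_k$ and $e_k(\lambda_k)=-3\lambda_kw_k$, so $e_k$ annihilates $\gamma^3\lambda_k$. By Lemma~\ref{le:sep} it also annihilates $Y_i,Y_j,Q_i,Q_j$. Thus (\ref{eq:I}) and (\ref{eq:II}) give $e_k(\gamma R)=0=e_k(\gamma^5R)$, whence $w_kR=0$. This holds for every $k$. On the open set where $R\neq0$ all the $\kappa_{ij}$ therefore vanish, and (\ref{eq:g2}) gives $\lambda_1\lambda_2=\lambda_1\lambda_3=\lambda_2\lambda_3=0$. That is impossible for distinct numbers, so $R=0$ everywhere. (In other variables, $R=0$ is the algebraic relation found in \cite{rt}.)

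Now (\ref{eq:I}) is the first formula in (\ref{eq:int}), and (\ref{eq:II}) becomes $Y_i^2+Q_i=Y_j^2+Q_j$. The two sides depend on different variables, so their common value is a constant $C$. It is nonnegative because $p_1>0$. Finally, $e_i(\gamma)=(2\alpha-\gamma)w_i$, $e_i(\lambda_k)=\gamma w_i$ and $3\lambda_k=2\alpha+\gamma$, and therefore
$$
e_i(Y_i)=e_i(\gamma^3\lambda_k)=4\alpha^2\gamma^2w_i=4p_i^2w_i.\eqno\qedhere
$$
\end{proof}

The first formula in (\ref{eq:int}) determines the principal curvatures in terms of $Y=(Y_1,Y_2,Y_3)$. Indeed, with $\xi=\lambda_2-\lambda_1$ and $\eta=\lambda_3-\lambda_2$ it gives
\begin{equation}\label{eq:lam}
3(Y_2-Y_1)=\xi^3(\xi+2\eta),\qquad3(Y_2-Y_3)=\eta^3(2\xi+\eta).
\end{equation}
The right-hand sides are homogeneous of degree four. Their ratio is $t^3(t+2)/(2t+1)$ with $t=\xi/\eta$, and this function increases from $0$ to $\infty$ with positive derivative. So they define an analytic diffeomorphism of the open quadrant. Hence (\ref{eq:lam}) and $\sum\lambda_i=0$ define analytic functions $\lambda_1<\lambda_2<\lambda_3$ on
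$$
\Omega=\{Y\in\R^3\,:\,|Y_1|<1,\ Y_2>1,\ |Y_3|<1\}.
$$
With these functions, consider on $\Omega$ the quadratic forms
\begin{equation}\label{eq:model}
I=\sum_{i=1}^3\frac{dY_i^2}{16\,p_i\,(1-Y_i^2)},\qquad
I\!I=\sum_{i=1}^3\frac{\lambda_i\,dY_i^2}{16\,p_i\,(1-Y_i^2)}.
\end{equation}
The first is positive definite, and neither contains a free parameter.

\begin{proposition}\label{prop:normal}
Let $f\colon M^3\to\R^4$ be a minimal conformally flat hypersurface with three distinct principal curvatures at some point. Then there is a nonempty open subset of $M^3$ on which either $f$ is a piece of a Clifford cone, or a homothetic image of $f$ has the fundamental forms $(\ref{eq:model})$ in a chart with values in $\Omega$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:int} near the given point. If $C=0$, then $Y_1,Y_3,w_1,w_3$ vanish, because $p_1,p_3>0$. By (\ref{eq:int}), $\lambda_2=0$. Write $\lambda_3=-\lambda_1=1/r$. Then $Y_2=r^{-4}$ and $p_2=-r^{-2}$, so $w_2^2=r^{-2}$ and $dr=\pm\omega_2$. The fundamental forms are
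$$
dr^2+\frac{r^2}{2}(du_1^2+du_3^2)\qquad\mbox{and}\qquad\frac r2(du_3^2-du_1^2),
$$
which are those of the cone $\frac{r}{\sqrt2}(\cos u_1,\sin u_1,\cos u_3,\sin u_3)$.

Suppose that $C>0$. Replacing $f$ by $tf$ multiplies $C$ by $t^{-8}$, so we may assume that $C=1$. No $w_i$ vanishes on an open set, for otherwise $Y_i=0=Q_i$ there by (\ref{eq:QY}). Choose a point at which $w_1w_2w_3\neq0$. Near it, (\ref{eq:int}) shows that $Y$ is a chart with $|Y_1|,|Y_3|<1<|Y_2|$. Since $Y_2>Y_1$ by (\ref{eq:lam}), this chart has values in $\Omega$. Moreover,
$$
dY_i^2=16p_i^4w_i^2\,\omega_i^2=16p_i(1-Y_i^2)\,\omega_i^2,
$$
which gives (\ref{eq:model}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first three hypersurfaces are well known to be minimal and conformally flat, and so is the fourth by Proposition~\ref{prop:sigma}.

By Propositions \ref{prop:sigma} and \ref{prop:normal}, there is $t_0>0$ such that a piece of $t_0\Sigma^*$ realizes the forms (\ref{eq:model}) on an open subset of $\Omega$. The forms are analytic and $\Omega$ is convex, so they satisfy the Gauss and Codazzi equations on all of $\Omega$. Hence they are the fundamental forms of a minimal immersion $f_0\colon\Omega\to\R^4$, which we may choose to map that open subset into $t_0\Sigma^*$. By Lemma~\ref{le:cont}, $f_0(\Omega)\subset t_0\Sigma^*$.

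Now let $f$ be any minimal conformally flat hypersurface of $\R^4$. If it has three distinct principal curvatures somewhere, Proposition~\ref{prop:normal} shows that an open piece of it is similar to a piece of the Clifford cone or to a piece of $f_0$. If not, then either $f$ is totally geodesic, or it has principal curvatures $\lambda,\lambda,-2\lambda$ with $\lambda\neq0$ on an open set. A hypersurface with such principal curvatures is locally a piece of a catenoid \cite{dcd}. In all cases, after a similarity, $f$ maps a nonempty open set into one of the four hypersurfaces of the statement. By Lemma~\ref{le:cont}, $f(M^3)$ is an open subset of that hypersurface.

For the last assertion, suppose that a similarity maps a nonempty open subset of $\Sigma^*$ into $\Sigma^*$. By Lemma~\ref{le:cont}, applied to it and to its inverse, it preserves $\Sigma^*$. It therefore permutes the singular points of $\Sigma$. These lie in $L\Z^4$, so its ratio is $1$.
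\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Suppose that the principal curvatures are distinct on a nonempty connected open set. By Theorem 1 of \cite{rt}, the mean curvature is zero. If $c\neq0$, Theorem 2 of \cite{rt} says that this set is mapped into a generalized cone over a Clifford torus. In the standard model of $\Q^4(c)$ in $\R^5$ or $\Les^5$, such a cone lies, up to congruence, in
$$
Z=\{x\in\Q^4(c)\,:\,x_1^2+x_2^2=x_3^2+x_4^2\}.
$$
By Lemma~\ref{le:cont}, $f$ is a local isometry into $Z^*$. If $c=0$, Theorem~\ref{thm:main} shows that, after a similarity, $f$ is a local isometry into the Clifford cone or into $\Sigma^*$.

Each of these three targets is connected and incomplete, since it contains a curve of finite length that ends at a singular point. For $\Sigma^*$ one may take $(t,0,0,0)$, $0<t<L$. But a connected manifold that receives a local isometry from a complete one is itself complete. This contradiction proves the first assertion. The second follows from the first and Theorem~\ref{thm:main}.
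\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}

Let $g$ be the metric of $\Sigma^*$. We first construct a $G$-invariant function $\sigma$ such that $\sigma^{-2}g$ has curvature $-1$ wherever $\sigma\neq0$. We then find its behavior at the singular points, and finally prove that it has no zeros.

We use the light cone model of conformal geometry (see \cite{dt}). Since $T^*$ is simply connected, a neighborhood of it in $\Sigma^*$ admits a conformal local diffeomorphism $\dev$ into $\Sf^3$, the developing map \cite{ku}. A unique positive multiple $\Lambda$ of $(\dev,1)$ is an isometric immersion into the light cone of Minkowski space $\Les^5$. If $\zeta$ is its null normal field with $\<\Lambda,\zeta\>=-1$, and ${\cal P}$ is the Schouten tensor of $g$, the Gauss and Weingarten formulae are
\begin{equation}\label{eq:cone}
\Hess\Lambda=-{\cal P}\Lambda+g\,\zeta,\qquad\zeta_*=-\Lambda_*\circ{\cal P}.
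\end{equation}

Let $\nu_a$ be the inward unit normal of the face $F_a$ of $T^*$. By Liouville's theorem, $\Lambda\circ\rho_a=R_a\circ\Lambda$ near the connected set $F_a$, for some Lorentz transformation $R_a$. The corresponding M\"obius transformation is not the identity and fixes a surface pointwise, so $R_a$ is a reflection in a hyperplane. It reverses the unit vector
$$
n_a=\Lambda_*\nu_a,
$$
which is therefore constant along $F_a$. The function $\sigma_a=\<\Lambda,n_a\>$ vanishes on $F_a$ and has gradient $\nu_a$ there. Consequently,
\begin{equation}\label{eq:local}
\mbox{near any }x\in T^*,\qquad T^*=\{\sigma_a\geq0\ \mbox{for all $a$ with }x\in F_a\}.
\end{equation}

We have $\<n_a,n_b\>=\<\nu_a,\nu_b\>$ at any point of $F_a\cap F_b$. The vector $\nu_a$ is tangent to $\Sigma^*$ and is reversed by the linear part of $\rho_a$. This gives $\nu_1=(-1,0,0,0)$ and $\nu_3=(0,0,1,-1)/\sqrt2$, as well as the following values.
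\begin{itemize}
\item At $q$ the tangent space is $dx_2=0$, and $\nu_4=(0,0,0,1)$.
\item At $q'$ it is $dx_2=dx_4$, and $\nu_2=(1,0,-1,0)/\sqrt2$, $\nu_4=(0,1,0,1)/\sqrt2$.
\item At $(t,t,t,t)$ it is $dx_1+dx_2=dx_3+dx_4$, and $\nu_2=(1,-1,-1,1)/2$.
\end{itemize}
Hence
\begin{equation}\label{eq:gram}
\<n_a,n_b\>=-1/\sqrt2\ \ \mbox{if }|a-b|=1,\qquad\<n_a,n_b\>=0\ \ \mbox{if }|a-b|>1.
\end{equation}
This is the Gram matrix of $[4,4,4]$. Its eigenvalues are $1-\sqrt2\cos(l\pi/5)$, $1\leq l\leq4$, so it has signature $(3,1)$. The $n_a$ are thus a basis of $n^\perp$ for some space-like unit vector $n$. Define
$$
\sigma=\<\Lambda,n\>.
$$
Where $\sigma\neq0$, the map
$$
\Phi=(\Lambda-\sigma n)/|\sigma|
$$
takes values in the future unit hyperboloid $\Hy^3\subset n^\perp$ and is a local isometry for the metric $\sigma^{-2}g$.

Since $R_an=n$, we have $\sigma\circ\rho_a=\sigma$ near $F_a$. By Lemma~\ref{le:domain}, $\sigma|_{T^*}$ has a unique $G$-invariant extension to $\Sigma^*$. We claim that this extension agrees with $\sigma$ near any $x\in T^*$, and so is smooth. The maps $\rho_a$ with $x\in F_a$ generate a finite group that leaves $\sigma$ invariant near $x$. In normal coordinates at $x$ they act as the reflections in the planes $\nu_a^\perp$, and $T^*$ is the cone $\{\<\cdot,\nu_a\>\geq0\}$. This cone meets every orbit of the finite group, which proves the claim. From now on, $\sigma$ denotes the extension.

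\begin{lemma}\label{le:cusp}
If $r$ is the Euclidean distance to a singular point of $\Sigma$, then $|\sigma|/(r\log(1/r))\to1$ as $r\to0$.
\end{lemma}

\begin{proof}
Take the singular point as origin. The function $r^{-2}\Theta(r\chi)$ extends smoothly to $(r,\chi)\in\R\times\Sf^3$, and for $r=0$ it cuts out a Clifford torus transversally. So the end of $\Sigma^*$ at this point is parametrized by $r\chi(r,\theta_1,\theta_2)$, where $\chi$ has values in $\Sf^3$, is smooth up to $r=0$ and periodic in each of $\theta_1,\theta_2$, and $\chi(0,\cdot)$ is an isometric parametrization of the torus. With $\tau=\log(1/r)$,
$$
\hat g:=r^{-2}g=d\tau^2+|d\chi|^2=d\tau^2+d\theta_1^2+d\theta_2^2+O(e^{-\tau}),
$$
and the same estimate holds for all derivatives of the error. In these coordinates, the Christoffel symbols and the Schouten tensor $\hat{\cal P}$ of $\hat g$ are therefore $O(e^{-\tau})$. All estimates are uniform in $\theta_1,\theta_2$.

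The map $\Lambda/r$ is an isometric immersion for $\hat g$. Apply (\ref{eq:cone}) to it and take inner products with $n$. We find that $u=\sigma/r$ satisfies, with respect to $\hat g$,
\begin{equation}\label{eq:u}
\Hess u+u\hat{\cal P}=\mu\,\hat g,\qquad d\mu=-\hat{\cal P}(\nabla u,\cdot),\qquad|\nabla u|^2-2u\mu=1
\end{equation}
for some function $\mu$; the last equation expresses $\<n,n\>=1$. These equations hold on the whole end, because $\sigma$ is everywhere locally of the form $\<\Lambda\circ\rho,n\>$ with $\rho\in G$, and $\mu$ is determined by the first of them.

By (\ref{eq:u}), the vector $V=(u,u_\tau,u_{\theta_1},u_{\theta_2},\mu)$ satisfies $V_\tau=(N+O(e^{-\tau}))V$ with $N$ a constant nilpotent matrix. Choose a norm for which $\|N\|<1/4$. Gronwall's inequality gives $V=O(e^{\tau/4})$. Hence the matrix of second partial derivatives of $u$ equals $\mu\,\mathrm{Id}+O(e^{-3\tau/4})$, and $d\mu=O(e^{-3\tau/4})$.

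On each $\theta_1$-circle, $u_{\theta_1\theta_1}$ vanishes somewhere. It follows that $\mu=O(e^{-3\tau/4})$. The same bound then holds for all second derivatives of $u$ and, by periodicity, for $u_{\theta_1}$ and $u_{\theta_2}$. Since $u\mu\to0$, the last equation in (\ref{eq:u}) gives $|u_\tau|\to1$. Thus $|u|/\tau\to1$.
\end{proof}

To exclude zeros of $\sigma$ we cut $T^*$ along them, as Goldman \cite{go} did for projective structures with Fuchsian holonomy on surfaces. Let $H_a=\{y\in\Hy^3:\<y,n_a\>\geq0\}$. For a connected component $W$ of $T^*\cap\{\sigma\neq0\}$, set
$$
J(W)=\{a\,:\,W\cap F_a\neq\emptyset\},\qquad\Delta_W=\Hy^3\cap\bigcap_{a\in J(W)}H_a.
$$

\begin{lemma}\label{le:convex}
The map $\Phi$ is an isometry of $(W,\sigma^{-2}g)$ onto $\Delta_W$. For $a\in J(W)$, it maps $W\cap F_a$ onto $\Delta_W\cap\partial H_a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:cusp}, $\sigma$ is bounded. A path in $W$ of finite length for $\sigma^{-2}g$ thus has finite Euclidean length, and converges in $T$. The limit is not a zero of $\sigma$ in $T^*$, because $\sigma$ is locally Lipschitz. Nor is it $o$ or $o'$, because $\int_0dr/(r\log(1/r))$ diverges. So $W$ is a complete, locally compact length space, and any two of its points are joined by a shortest path.

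By (\ref{eq:local}), $\Phi$ maps a neighborhood of $x\in W$ isometrically onto a neighborhood of $\Phi(x)$ in the convex set $\bigcap_{x\in F_a}H_a$. It therefore maps shortest paths to geodesic segments of $\Hy^3$, and so preserves distances. Hence $\Phi(W)$ is closed and convex, and coincides near $\Phi(x)$ with $\bigcap_{x\in F_a}H_a$. By convexity it lies in each of these half-spaces. Thus it is an open and closed subset of $\Delta_W$, and equals $\Delta_W$.

Finally, suppose that $a\in J(W)$ and $\Phi(x)\in\partial H_a$. Then $\partial H_a$ supports $\bigcap_{x\in F_b}H_b$ at $\Phi(x)$, so $n_a$ is a linear combination of the $n_b$ with $x\in F_b$. By linear independence, $x\in F_a$.
\end{proof}

\begin{proposition}\label{prop:tetra}
The function $\sigma$ has no zeros, and $(T^*,\sigma^{-2}g)$ is isometric to $[4,4,4]$.
\end{proposition}

\begin{proof}
By (\ref{eq:gram}), the cone $\{y\in n^\perp:\<y,n_a\>\geq0\ \mbox{for all }a\}$ is, up to sign, the cone over a copy of $[4,4,4]$. Hence $\Delta=H_1\cap\dots\cap H_4$ is either empty or such a copy. The vectors $n,n_1,n_3,n_4$ span a space-like hyperplane, so the null vector $\Lambda(q)$ is not orthogonal to all of them. Since $F_1\cap F_3\cap F_4=\{q\}$, this means that $\sigma(q)\neq0$. We may assume that $\sigma(q)>0$. Let $W$ be the component containing $q$.

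At a zero $x\in T^*$ of $\sigma$, the gradient of $\sigma$ has length one, because $\<n,n\>=1$. It is orthogonal to each $\nu_a$ with $x\in F_a$, by the invariance of $\sigma$. So $\sigma$ and the corresponding $\sigma_a$ are part of a coordinate system at $x$. It follows that $x$ has arbitrarily small neighborhoods $O$ in $T^*$ such that the sets $O^\pm=O\cap\{\pm\sigma>0\}$ are connected and meet every face through $x$.

We claim that $W$ meets $F_2$. Suppose not, so that $J(W)=\{1,3,4\}$. By Lemma~\ref{le:cusp}, the vertices $o$ and $o'$ have connected punctured neighborhoods in $T$ on which $\sigma\neq0$. These meet $F_2$, so they are disjoint from $W$. Hence the closure $\overline W$ of $W$ in $T^*$ is compact. By Lemma~\ref{le:convex}, $\dev$ maps $W$ bijectively onto
$$
K=\{\chi\in\Sf^3\,:\,\<(\chi,1),n\>>0,\ \<(\chi,1),n_a\>\geq0\ \mbox{for }a=1,3,4\}.
$$
It therefore maps the compact set $E=\overline W\setminus W\subset\{\sigma=0\}$ onto the spherical triangle $\overline K\setminus K$.

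For $x\in E$ we have $O^+\subset W$, and in particular $x\notin F_2$. By (\ref{eq:local}), $\dev(O^+)$ then contains all points of $K$ close to $\dev(x)$. As $\dev$ is injective on $W$, it must also be injective on $E$. So $E$ is homeomorphic to a triangle and is connected. Moreover, $E$ meets each of $F_1,F_3,F_4$, because the three faces of $\Delta_W$ are noncompact.

By the connectedness of $E$, the sets $O^-$ with $x\in E$ all lie in one component $W'$. On it $\sigma<0$, and $\{1,3,4\}\subset J(W')$. The nonempty set $\Delta_{W'}$ is either $\Delta_W$ or the tetrahedron $\Delta$. In both cases it contains the point $\partial H_1\cap\partial H_3\cap\partial H_4$. By Lemma~\ref{le:convex}, $W'$ then contains a point of $F_1\cap F_3\cap F_4=\{q\}$. This contradicts $\sigma(q)>0$ and proves the claim.

Thus $W$ is isometric to $\Delta$, which is a copy of $[4,4,4]$ and has finite volume. Each set $O^+$ has infinite volume for $\sigma^{-2}g$, so $\overline W$ contains no zero of $\sigma$. Therefore $W$ is open and closed in $T^*$, and $W=T^*$.
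\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Proposition~\ref{prop:tetra}, $\sigma^{-2}g$ is a smooth $G$-invariant metric of curvature $-1$ on $\Sigma^*$. Since $\sigma$ is bounded, a path of finite length for this metric converges to a point of $\Sigma$, and by Lemma~\ref{le:cusp} that point is regular. So the metric is complete. By Lemma~\ref{le:domain} and Proposition~\ref{prop:tetra}, the manifold $\Sigma^*/\Gamma$ is tiled by $128$ copies of $[4,4,4]$. In particular, its volume is that of eight regular ideal octahedra. Its cusps are its ends, and these correspond to the three singular points of $\Sigma/\Gamma$.
\end{proof}

\end{document}
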